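# Genetic hitchhiking and the fixation time in structured populations of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A beneficial allele arises in one colony of a structured population and goes to fixation. We determine its effect on a linked neutral locus as the scaled selection coefficient $\alpha$ of a colony tends to infinity. The colonies form an arbitrary graph of polynomial growth with symmetric, possibly very heterogeneous migration rates. No relation between $\alpha$ and the number of colonies is assumed.

The allele takes over colony $x$ at an asymptotically deterministic time $\tau(x)$, which solves a shortest-path problem, and it fixes at time $\sim\max_x\tau(x)+\log\alpha$. If $r$ is the recombination rate, an individual in $x$ inherits the neutral allele of the founder with probability $e^{-r\tau(x)}+o(1)$. For the stepping stone model in two or more dimensions we obtain the limiting ancestral partition of a scattered sample, together with the locations of the ancestors.

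The main step is to show that an ancestral line which spends a positive fraction of its time behind the front could have travelled faster.

## 1 Introduction

This paper asks what trace a strongly beneficial allele leaves at a linked neutral locus when it sweeps through a spatially structured population. The number of colonies, and the way in which migration connects them, may vary with the strength of selection.

Neutral alleles linked to the first beneficial mutant rise in frequency along with it. This is the hitchhiking effect of Maynard Smith and Haigh (1974), on which many methods for detecting selection in genomic data rest. For a panmictic population it is well understood. To first order, sampled lineages escape the sweep independently by recombination, and the remaining ones coalesce at its origin. Finer approximations are due to Schweinsberg and Durrett (2005) and Etheridge, Pfaffelhuber and Wakolbinger (2006).

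For structured populations the theory has, as far as we know, remained heuristic. Slatkin and Wiehe (1998) and Kim and Maruki (2011) treat subdivided populations. Barton, Etheridge, Kelleher and Véber (2013) consider a sweep that advances as a Fisher wave. They argue that ancestral lineages are confined to the tip of the wave, and are therefore pulled towards the origin of the sweep over an exponentially distributed distance. Weissman (2016) and Min et al. (2022) build on this picture. With the hitchhiking problem as motivation, Greven, Pfaffelhuber, Pokalyuk and Wakolbinger (2016) found the asymptotic fixation time for a fixed number of colonies. They do not treat the linked locus. On general graphs there are bounds on the fixation time, see Díaz et al. (2016).

We prove a hitchhiking formula that holds on every habitat satisfying three mild conditions (Theorem 2). It is expressed through a deterministic travel time, which also gives the fixation time (Theorem 1). For tori we derive a sampling formula and confirm the exponential pull predicted by Barton et al. (Theorem 3). The results cover habitats that are crossed in a time comparable to that of a local sweep, and also habitats that are arbitrarily much larger. In the latter, every kind of local failure occurs along the way.

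The travel time describes population sizes on a logarithmic scale and discards subpopulations that are too small to survive. This idea goes back to the cutoff of Brunet and Derrida (1997), see Mueller, Mytnik and Quastel (2011) and Durrett and Mayberry (2011). Maillard, Raoul and Tourniaire (2021) showed that the cutoff changes the leading-order speed in heterogeneous environments. Champagnat, Méléard, Mirrahimi and Tran (2026) obtain a related constrained variational problem, and typical lineages, for branching populations without competition on the logarithmic time scale. For hitchhiking one needs to know, in addition, the allele frequency *seen by* an ancestral line. Etheridge and Penington (2022) describe ancestral lines in bistable waves, where they stay in the bulk of the wave. We show that under directional selection they stay ahead of it.

**Outline of the paper.** Section 2 contains the model and the results. Section 3 explains the strategy and studies the travel time. In Section 4 we show that the ancestral selection graph attains the travel time. In Section 5 we show that ancestral lines cannot beat it. The theorems are proved in Section 6.

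## 2 Model and main results

Let $V$ be a finite set of colonies. Each colony has $N$ sites, and each site holds one haploid individual. An individual carries the beneficial allele $B$ or the wildtype $b$ at the selected locus, and some allele at a neutral locus. Let $s\in(0,1]$ be the advantage of $B$, and put
$$\alpha=Ns,\qquad L=\log\alpha .$$
Let $q$ be a symmetric stochastic matrix on $V$ with $q(x,x)\ge1/2$. Time is measured in units of $1/s$ generations. For each ordered pair of sites $v,w$, in colonies $x,y$, there are independent Poisson processes of arrows from $v$ to $w$.

* *Resampling arrows*, at rate $q(x,y)/\alpha$: the individual at $w$ is replaced by an offspring of the one at $v$.
* *Selective arrows*, at rate $q(x,y)/N$: the same happens, provided that $v$ carries $B$.
* *Recombination arrows*, at rate $r/N$ if $x=y$: the individual at $w$ takes over the neutral allele of $v$, the *donor*.

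At time $0$ only the *founder*, placed at a uniform site of colony $o$, carries $B$. Let $\xi_t$ be the set of sites carrying $B$ and $X_t(x)$ the frequency of $B$ in colony $x$. Let $T_{\rm fix}$ be the first time at which all sites carry $B$, and put $\mathbf P^*=\mathbf P(\,\cdot\mid T_{\rm fix}<\infty)$.

The *ancestral line* of an individual follows backwards all arrows that caused a replacement. Its *neutral line* follows the recombination arrows as well. The individual *hitchhikes* if its neutral line ends in the founder.

The migration rates are $m(x,y)=(1+1/s)\,q(x,y)$ for $x\ne y$. Pairs with $m(x,y)>0$ are the edges of a graph on $V$. We fix $M\ge1$ and $\gamma\in(0,1)$ and assume:

* **(H1)** $\sum_{y\ne x}m(x,y)\le M$ for all $x$.
* **(H2)** The graph is connected, and $m(x,y)\ge\alpha^{\gamma-1}$ on every edge.
* **(H3)** Every ball of radius $n$ contains at most $(n+1)^M$ colonies.

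**Remark 2.1 (Notation).** Limits are taken along arbitrary sequences of such models with $\alpha\to\infty$. Everything except $M$ and $\gamma$ may vary with $\alpha$. Constants $C$ depend only on $M$, $\gamma$ and quantities that have been fixed, and inequalities are claimed for large $\alpha$. We write *whp* for "with probability tending to one".

**Remark 2.2 (Diffusion regime).** All estimates are uniform in $N\ge\alpha$. They apply for fixed $s$, and also arbitrarily close to the diffusion limit
$$dX(x)=\Big(X(x)(1-X(x))+\sum_y m(x,y)(X(y)-X(x))\Big)dt+\sqrt{\tfrac2\alpha X(x)(1-X(x))}\,dW_x .$$
After a time change, this is the system of Greven et al. (2016) with equal colony sizes. Our $m$ corresponds to their ratio $\mu/\alpha$.

Let $p_t$ be the transition function of the *migration walk*, which has jump rates $m$. Put $c_t(x,y)=-\log p_t(x,y)$ and $\ell=\sqrt L$.

**Definition 2.3 (Travel time).** A *route* from $y$ to $x$ consists of colonies $x_0=y,\dots,x_n=x$, heights $h_0,\dots,h_n\in[0,L]$ with $h_0=0$ and $h_n=L$, and durations $t_1,\dots,t_n\in(0,\ell]$, such that
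$$h_k-h_{k-1}\le t_k-c_{t_k}(x_{k-1},x_k),\qquad k=1,\dots,n .$$
The travel time $\tau(y,x)$ is the infimum of $\sum_k t_k$ over all routes. We write $\tau(x)=\tau(o,x)$ and $\tau_{\max}=\max_x\tau(x)$.

A height $h$ stands for a family of $e^h/s$ individuals. Below height $0$ such a family is likely to die out, and at height $L$ it fills a colony.

**Theorem 1 (Spread and fixation).** *Let $\delta>0$. The following hold in $\mathbf P^*$-probability.*

*(a) $X_t(x)\to0$ if $t\le(1-\delta)\tau(x)$, and $X_t(x)\to1$ if $t\ge(1+\delta)\tau(x)$.*

*(b) $T_{\rm fix}/(\tau_{\max}+L)\to1$.*

**Theorem 2 (Hitchhiking).** *Let $\delta_0>0$. Sample an individual uniformly from colony $x$ at a deterministic time $t\ge(1+\delta_0)\tau(x)$, and let $\zeta_u$ be the colony of its ancestral line at time $u$.*

*(a) The line stays ahead of the front until the front reaches $x$:*
$$\frac1t\,\mathbf E^*\int_0^t\big|X_u(\zeta_u)-\mathbf 1_{\{u>\tau(x)\}}\big|\,du\to0 .$$

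*(b) If $rt$ is bounded, then*
$$\mathbf P^*(\text{the individual hitchhikes})=e^{-r\tau(x)}+o(1).$$

Since $\tau(x)\ge L$, and a single colony has $\tau\sim L$, structure can only weaken hitchhiking at this order.

**Corollary 2.4 (Finitely many colonies).** *Let the graph be fixed, with rates $m(e)=\alpha^{\gamma_e-1+o(1)}$ for $\gamma_e\in(0,1]$. Let $\Delta(x)$ be the minimum of $\sum_e(1-\gamma_e)$ over paths from $o$ to $x$. Then $\tau(x)/L\to1+\Delta(x)$. Hence $T_{\rm fix}/L\to2+\max_x\Delta(x)$, and for $r=\rho/L$ and $t=O(L)$ the probability in Theorem 2(b) tends to $e^{-\rho(1+\Delta(x))}$.*

The fixation time here is the one found by Greven et al. (2016) for these migration strengths.

For the last theorem let $V=(\mathbb Z/R\mathbb Z)^d$, represented in $[-R/2,R/2)^d$, and $o=0$. The migration rate to each neighbour is a constant $m$. Suppose that $L/R\to\lambda\in[0,\infty)$, so that $R$ may be arbitrarily large. Put
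$$I(v)=\sup_{\vartheta\in\mathbb R^d}\Big(\vartheta\cdot v-2m\sum_j(\cosh\vartheta_j-1)\Big).$$
For $z\neq0$ the function $\theta\mapsto\theta(1-I(z/\theta))$ increases strictly from $-\infty$ to $\infty$ on $(0,\infty)$. Let $\Theta(z)$ be the point at which it equals $\lambda$.

**Theorem 3 (Sampling formula for the stepping stone model).** *Let $rR\to\rho\in(0,\infty)$. Let $x_i/R\to z_i\in(-\frac12,\frac12)^d\setminus\{0\}$ for $i=1,\dots,n$, where no two $z_i$ lie on the same half-line from $0$. Then $\tau(x_i)/R\to\Theta(z_i)$.*

*Sample one individual from each $x_i$ at a time $t=O(R)$ with $t\ge(1+\delta_0)\max_i\tau(x_i)$. Let $Y_i$ be the colony of the $i$-th neutral line at time $0$. Under $\mathbf P^*$, the lines that do not hitchhike end whp in distinct individuals, and*
$$\Big(\mathbf 1_{\{i\text{ hitchhikes}\}},\ \frac{Y_i}R\Big)_{i\le n}\Longrightarrow\Big(\mathbf 1_{\{E_i>\Theta(z_i)\}},\ \Big(1-\frac{E_i}{\Theta(z_i)}\Big)^{+}z_i\Big)_{i\le n},$$
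*where the $E_i$ are independent and exponential with rate $\rho$.*

**Remark 2.5 (Interpretation).** The ancestral partition has at most one block that is not a singleton, and individuals join the founder's block independently. For $d\ge2$, uniformly sampled positions satisfy the hypothesis almost surely. Take $t\ge(1+\delta_0)\tau_{\max}$. The cases $n=1,2$ then show that the fraction of the whole population that hitchhikes converges in probability to
$$\int_{[-1/2,1/2]^d}e^{-\rho\Theta(z)}\,dz .$$

**Remark 2.6 (What is not covered).** The joint law of lineages that share a long part of their route, as on a fixed graph or on one side of a ring, depends on finer properties of the front. On a long ring one expects multiple mergers (Brunet et al., 2006). We also leave out asymmetric migration, and the regimes $m=O(1/\alpha)$ of Greven et al. (2016).

## 3 Routes and plans

### 3.1 Outline of the proof strategy

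We call a sequence that may violate the route inequality a plan. Lemma 3.2 shows that violations of total size $a$ can be repaired in an extra time of about $a$. Its errors are proportional to the length of the plan, which is why the size of the habitat plays no role.

The lemma is used in both directions. An optimal route can be moved away from the heights $0$ and $L$, and the ancestral selection graph can then follow it (Proposition 4.6). Conversely, a typical ancestral line defines a plan with small violations (Proposition 5.1). If the line lost much growth to competition, that plan could be run faster than the optimal route (Lemma 5.3).

### 3.2 The migration walk

Give an edge $e$ the length $1+M+\log^+(1/m(e))$, which is at most $CL$. Let $D$ be the resulting path metric. It dominates the graph distance. Write $|\zeta|_t$ for the total length of the jumps of the migration walk $\zeta$ up to time $t$.

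**Lemma 3.1 (Random walk estimates).**

*(a) $E_xe^{|\zeta|_t/2}\le e^{Ct}$. In particular $D(x,y)\le2c_t(x,y)+Ct$.*

*(b) $c_t(x,x)\le C\log(t+2)$, and hence $c_{t+u}(x,y)\le c_t(x,y)+C\log(u+2)$. On an edge, $c_1(x,y)\le M-\log m(x,y)$.*

*(c) The bridge from $x$ to $y$ in time $t$ makes on average at most $2Mt+c_t(x,y)$ jumps. For $0\le\eta\le1/2$,*
$$c_{(1-\eta)t}(x,y)\le c_t(x,y)+2\eta\,(2Mt+c_t(x,y)).$$

*(d) For every $k$ and all $u\le t$, $P_x(D(x,\zeta_u)>t^{2/3})\le C_kt^{-k}$.*

*Proof.* (a) Degrees are at most $2^M$, and an edge $e$ of length $l$ satisfies $m(e)e^{l/2}\le C$.

For the other parts, drive the walk by a Poisson clock of rate $M$, with $J$ rings up to time $t$.

(b) At time $t/2$ the walk is within graph distance $Mt$ of $x$ with probability at least $1/2$. By Cauchy–Schwarz,
$$p_t(x,x)=\sum_yp_{t/2}(x,y)^2\ge\tfrac14(Mt+1)^{-M}.$$
A single ring gives $p_1(x,y)\ge e^{-M}m(x,y)$.

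(c) Jensen's inequality gives $E[J\mid\zeta_t=y]\le\log E[e^J\mid\zeta_t=y]\le2Mt+c_t(x,y)$. It also gives
$$p_{(1-\eta)t}(x,y)=e^{\eta Mt}E[(1-\eta)^J;\zeta_t=y]\ge p_t(x,y)\,e^{-2\eta E[J\mid\zeta_t=y]}.$$

(d) Delete the edges of rate below $t^{-k-1}$. The walk uses one of them with probability at most $2^Mt^{-k}$. Let $d'$ be the graph distance in what remains. The Carne–Varopoulos bound (Carne, 1985) states that a symmetric stochastic matrix $P$ supported on the edges and the diagonal satisfies $P^j(x,y)\le2e^{-d'(x,y)^2/(2j)}$. With (H3) and a Poisson tail bound for $J$, this gives $d'(x,\zeta_u)\le t^{3/5}$ outside an event of probability $O(t^{-k})$. The remaining edges have length $O(\log t)$. ∎

### 3.3 Repairing a plan

A *plan* is defined like a route, but without the inequality and with arbitrary $h_0,h_n\in[0,L]$. Its *costs*, *deficits* and *price* are
$$c_k=c_{t_k}(x_{k-1},x_k),\qquad a_k=(h_k-h_{k-1}-t_k+c_k)^+,\qquad \Pi=\sum_k(t_k+a_k)+h_0+L-h_n .$$
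Summing over $k$ and using Lemma 3.1(a), we get
$$L+\sum_kc_k\le\Pi,\qquad D(x_0,x_k)\le C\,\Pi .\tag{3.1}$$

A plan is *$\varepsilon$-safe* if its heights start at $\varepsilon L$, end at $(1-\varepsilon)L$, stay between these values, and satisfy $h_k-h_{k-1}\le t_k-c_k-1$. A $0$-safe plan is a route.

A *rest* is a sequence of steps within one colony. By Lemma 3.1(b), a rest can gain height $w$ and satisfy the last inequality using $O(1+w/\ell)$ steps and time $w+O((1+w/\ell)\log L)$.

**Lemma 3.2 (Repair).** *Let $0\le\varepsilon\le\gamma/8$. For every plan with $n$ steps and price $\Pi$, there is an $\varepsilon$-safe plan between the same colonies with at most $C(n+\Pi/\ell)$ steps and duration at most*
$$(1+2\varepsilon+o(1))\,\Pi+Cn\log L .$$

*Proof. Step 1: splitting expensive steps.* Put $c^*=(1-\gamma/2)L$. We claim that if $c_\ell(x,y)>c^*$, then some colony $z$ satisfies
$$\gamma L/4\le c_\ell(x,z)\le c^*,\qquad c_\ell(x,z)+c_\ell(z,y)\le c_\ell(x,y)+C\log L.\tag{3.2}$$

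The set $S=\{z:c_\ell(x,z)<\gamma L/4\}$ contains $x$ but not $y$. By Lemma 3.1(a) and (H3), its outer boundary $\partial S$ has at most $L^C$ points. Decompose the walk at its exit from $S$, and apply Lemma 3.1(b) to both pieces. This gives
$$p_\ell(x,y)\le L^C\sum_{z\in\partial S}p_\ell(x,z)p_\ell(z,y).$$
So some $z\in\partial S$ satisfies the second inequality in (3.2), and $c_\ell(x,z)\ge\gamma L/4$. It has a neighbour $z'\in S$. By (H2) and Lemma 3.1(b),(c),
$$c_\ell(x,z)\le c_{\ell-1}(x,z')+c_1(z',z)\le\gamma L/4+(1-\gamma)L+o(L)\le c^* .$$
This proves the claim.

Now take a step with $c_k>c^*$. Lengthen it to duration $\ell$ and apply (3.2) repeatedly. We obtain $j\le Cc_k/L$ steps of duration $\ell$, each of cost at most $c^*$, with total cost at most $c_k+Cj\log L$. Interpolate the heights in proportion to cost. The new deficits then sum to at most
$$(h_k-h_{k-1}+c_k+Cj\log L)^+\le a_k+Cj\ell .$$
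By (3.1), treating all expensive steps in this way adds at most $C\Pi/L$ steps and raises the price by at most $C\Pi\ell/L=o(\Pi)$. We may therefore assume that $c_k\le c^*$ for all $k$.

*Step 2: inserting rests.* Put $H_k=\varepsilon L+(1-2\varepsilon)h_k$ and $f_k=t_k-c_k-1$. The height missing in step $k$ is
$$w_k=(H_k-H_{k-1}-f_k)^+\le a_k+2\varepsilon c_k+1 .$$
If $w_k>0$, rest from $H_{k-1}$ up to $U=\min(H_k-f_k,(1-\varepsilon)L)$, take the step to height $U+f_k$, and rest up to $H_k$. We have $U+f_k\ge\varepsilon L$, because $c^*+1\le(1-2\varepsilon)L$. The two rests gain $w_k$ in total.

Add a rest of gain at most $h_0$ at the start, and one of gain at most $L-h_n$ at the end. The resulting plan is safe, and both bounds follow from (3.1). ∎

**Lemma 3.3 (Properties of $\tau$).**

*(a) $\tau$ is symmetric, satisfies the triangle inequality, and is at least $L$. There is a route of duration at most $\tau+1$ with at most $3\tau/\ell$ steps.*

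*(b) Every plan from $y$ to $x$ satisfies $\tau(y,x)\le(1+o(1))\Pi+Cn\log L$.*

*(c) $D(y,x)/C\le\tau(y,x)\le2L+CD(y,x)\log L$, and*
$$\tau(y,x')\le(1+o(1))\,\tau(y,x)+CD(x,x')\log L .$$

*(d) For $\theta\ge3L$ and $z,y\in V$, there is a colony $z'$ with*
$$\tau(z,z')\le\theta,\qquad \tau(z',y)\le\max(\tau(z,y)-\theta+5L,\,2L).$$
*If $\tau(z,y)\le\theta$ we can take $z'=y$.*

*Proof.* (a) A route can be reversed by replacing $h$ with $L-h$. Routes can be concatenated, since raising the initial height preserves the inequality. Two consecutive steps of total duration at most $\ell$ can be merged, since $c_{t+u}(x,z)\le c_t(x,y)+c_u(y,z)$.

(b) This is Lemma 3.2 with $\varepsilon=0$.

(c) The first inequality follows from (3.1). For the others, follow a $D$-geodesic at constant height in steps of duration $1$. This adds at most $D$ to the price and to the number of steps, and (b) applies.

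(d) If $\tau(z,y)>\theta$, cut a nearly optimal route at its last point before time $\theta-2L$. Complete each piece to a route by a rest of duration at most $2L$. ∎

## 4 The ancestral selection graph

From now on $\Lambda=L^{3/4}$, so that $\log L\ll\ell\ll\Lambda\ll L$.

### 4.1 Total size and first moments

We use the invariance property of Maruyama (1974). Since $q$ is symmetric, $|\xi_t|$ jumps down at some rate $\beta_t$ and up at rate $(1+s)\beta_t$, where
$$(1-|\xi_t|/N)\,|\xi_t|/s\le\beta_t\le|\xi_t|/s .$$
So $|\xi_t|$ is a time change, with speed in $[1-|\xi_t|/N,1]$, of a linear birth–death process $Y$ with birth rate $(1+s)/s$ and death rate $1/s$.

The fixation probability from $k$ individuals is therefore proportional to $1-(1+s)^{-k}$, and $\mathbf P(T_{\rm fix}<\infty)\ge s/2$. If $Y_0=1$, then $EY_u=e^u$, the variable $Y_u$ is geometric given that it is positive, and
$$P(Y_u>0)=\frac{s}{1+s-e^{-u}}\le2s\qquad(u\ge1).$$

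**Lemma 4.1 (Families).** *Consider any initial state and a set $A\subset\xi_0$ contained in colony $x$.*

*(a) With probability at most $4s|A|$, the set $A$ has descendants at time $2$.*

*(b) Summing over the descendants $w$ of $A$ in colony $y$ at time $t$, with ancestral lines $\zeta^w$,*
$$\mathbf E\sum_w\exp\Big(\int_0^t(qX_u)(\zeta^w_u)\,du\Big)=|A|\,e^tp_t(x,y).$$

*Proof.* (a) The descendants are contained in the process $\xi$ started from $A$ alone. Its size reaches $\lceil1/s\rceil$ with probability at most $2s|A|$. Otherwise the time change has speed at least $1/2$, and survival implies $Y_1>0$. This also has probability at most $2s|A|$.

(b) A $B$-individual in $z$ gives birth into $z'$ at rate $(1+1/s)q(z,z')$. It is replaced at rate $1/s+(qX)(z)$. The exponential weight compensates the last term. So the weighted counts solve, in expectation, the linear equation with growth rate $1$ and migration rates $m$. ∎

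**Lemma 4.2 (Wildtype lines).** *Under $\mathbf P^*$, the expected number of $b$-individuals in colony $y$ at time $u$ whose ancestral line was in $y'$ at time $u'<u$ is at most $Np_{(u-u')/(1+s)}(y,y')$.*

*Proof.* $\mathbf P^*$ is the $h$-transform by an increasing function of $|\xi|$. It speeds up the arrows that increase $|\xi|$, slows down those that decrease it, and leaves the others unchanged. Hence a $b$-individual in $z$ gives birth into $z'$ at rate at most $q(z,z')/s$, and is replaced at rate at least $1/s$. Finally, $q/s=m/(1+s)$ off the diagonal. ∎

Put $u^*=10\Lambda$. For a large constant $C_1$, let $\mathcal E$ be the event that $\alpha X_{u^*}(y)\ge e^{2\Lambda}$ for some $y$ with $D(o,y)\le C_1\Lambda$. Put $\mathbf Q=\mathbf P(\,\cdot\mid\mathcal E)$. Under $\mathbf Q$, the arrows after time $u^*$ keep their law and are independent of the past.

**Lemma 4.3 (Establishment).** *The total variation distance between $\mathbf P^*$ and $\mathbf Q$ tends to $0$.*

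*Proof.* The formula for the fixation probability gives $\mathbf Q(T_{\rm fix}<\infty)\to1$. It remains to show that $\mathbf P^*(\mathcal E)\to1$.

Let $k=\lceil e^{4\Lambda}/s\rceil$. The probability that $|\xi|$ has hit neither $0$ nor $k$ by time $u^*$ is at most
$$P(0<Y_{5\Lambda}<k)\le k\,(2s)^2e^{-5\Lambda}=o(s).$$
The probability that it hits $k$ and later falls below $k/2$ is $o(s)$ as well. So $s|\xi_{u^*}|\ge e^{4\Lambda}/2$ whp under $\mathbf P^*$.

By Lemmas 4.1(b) and 3.1(a), the colonies with $D(o,y)>C_1\Lambda$ contribute at most $2e^{Cu^*-C_1\Lambda/2}\to0$ to $\mathbf E^*[s|\xi_{u^*}|]$. There are at most $L^C$ other colonies. ∎

### 4.2 The dual process follows safe plans

Starting from a site $v$ at time $t$, trace potential ancestors backwards. A particle jumps along resampling arrows and branches along selective arrows, and particles on the same site merge. This is the ancestral selection graph (ASG) of Krone and Neuhauser (1997). It is monotone in its initial state and never dies out. Such duals are used to study spread in Bramson and Griffeath (1981) and Greven et al. (2016).

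Let $K_u(y)$ be the number of particles in colony $y$ after backward time $u$. The site $v$ carries $B$ if and only if some potential ancestor does. Given $X_u$, the set $\xi_u$ is uniform within each colony. Hence, for $u^*\le u\le t$,
$$\mathbf Q(v\notin\xi_t\mid X_u)\le E\prod_y(1-X_u(y))^{K_{t-u}(y)},\tag{4.1}$$
where $E$ averages over $K$ only.

With $|K|=\sum_yK(y)$, the drift of $K(x)$ is
$$K(x)+\sum_ym(x,y)(K(y)-K(x))-\kappa(x),\qquad0\le\kappa(x)\le2K(x)|K|/\alpha.\tag{4.2}$$
The ASG is dominated by a branching random walk whose size is a Yule process of rate $1$. By the many-to-one formula and Lemma 3.1(a), the ASG of one particle satisfies
$$P(\text{some particle gets beyond $D$-distance }a\text{ by time }u)\le e^{Cu-a/2}.\tag{4.3}$$

**Lemma 4.4 (One step).** *Let $h,h'\in[\Lambda,L-\Lambda]$ and $t\le\ell$ satisfy $h'-h\le t-c_t(x,y)-1$. If $K_0(x)\ge e^h$, then $P(K_t(y)<e^{h'})\le e^{-\Lambda/3}$.*

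*Proof.* By monotonicity we may start with exactly $\lceil e^h\rceil$ particles, all in $x$. Put
$$\phi_u(z)=e^{t-u}p_{t-u}(z,y),\qquad F_u=\sum_z\phi_u(z)K_u(z).$$
Then $F_t=K_t(y)$ and $F_0\ge e^{h'+1}$. By (4.2), both $F_u$ and $e^{-u}|K_u|$ are supermartingales.

Stop when $|K|$ reaches $\alpha e^{-\Lambda/2}$. This happens before time $t$ with probability at most $2e^{\ell-\Lambda/2}$. The stopped process $F$ equals $F_0$ plus a martingale, minus an increasing process of mean at most $2\ell e^{-\Lambda/2}F_0$.

The jumps of $F$ are bounded by $e^\ell$. The sum of their absolute values accrues at rate at most
$$(M+2)F_u+\sum_{z\ne z'}K_u(z)m(z,z')\phi_u(z').$$
We have $EK_u(z)\le|K_0|e^up_u(x,z)$. So the expected integral of the last sum is at most $F_0$ times the mean number of jumps of the bridge from $x$ to $y$. That mean is at most $CL$, by Lemma 3.1(c). The martingale therefore has variance at most $CLe^\ell F_0$.

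The inequalities of Markov and Chebyshev now give
$$P(F_t<F_0/2)\le2e^{\ell-\Lambda/2}+8\ell e^{-\Lambda/2}+CLe^{\ell-\Lambda}.\qquad∎$$

**Lemma 4.5 (Moderate times).** *Fix $\delta>0$ and start the ASG with one particle in $x$. If $(1+\delta)\tau(x,y)\le t\le L^5$, then $P(K_t(y)<\alpha e^{-\Lambda})\le e^{-\Lambda/4}$.*

*Proof.* Mergers occur at rate at most $2|K|^2/\alpha$. So up to time $4\Lambda$ the ASG agrees with the branching random walk, except with probability $Ce^{8\Lambda}/\alpha$. A Yule process at time $4\Lambda$ is below $e^{3\Lambda}$ with probability at most $e^{-\Lambda}$. Together with (4.3) and (H3), this shows that with probability at least $1-3e^{-\Lambda}$, some colony $z$ with $D(x,z)\le C\Lambda$ holds $e^\Lambda$ particles at time $4\Lambda$.

By Lemma 3.3(c), $\tau(z,y)\le(1+o(1))\tau(x,y)$. Lemma 3.2 with $\varepsilon=\Lambda/L$ gives a safe plan from $z$ to $y$ of duration at most $(1+o(1))\tau(x,y)$. Fill the remaining time by resting at height $L-\Lambda$. There are at most $L^5$ steps altogether, and Lemma 4.4 applies to each of them. ∎

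### 4.3 Arbitrary distances

**Proposition 4.6 (The ASG attains the travel time).** *Fix $\delta>0$. Start the ASG with one particle in $x$, and let $t\ge(1+\delta)\tau(x,y)$.*

*(a) $P(K_t(y)<\alpha e^{-\Lambda})\le e^{-\Lambda/10}$.*

*(b) Let $t>L^5$ and $a\ge L^4$. With probability at least $1-e^{-a/(2L^3)}$, at time $t$ there is a particle in a colony $z$ with $\tau(z,y)\le a$.*

*Proof.* By Lemma 4.5 we may assume $t>L^5$. Divide $[0,t]$ into $J=\lfloor t/L^2\rfloor$ equal rounds, and put $\theta=t/(J(1+\delta/3))$.

At the start of round $j=0,\dots,J-1$ we keep a single particle, in a colony $y_j$. Put $\Delta_j=\tau(y_j,y)$, and let $z'$ be the colony given by Lemma 3.3(d) for $y_j$ and $y$. The round *succeeds* if it ends with at least $\alpha e^{-\Lambda}$ particles in $z'$. By Lemma 4.5 it fails with probability at most $e^{-\Lambda/4}$.

After a success we keep a particle in $z'$. After a failure we keep the particle that has followed only resampling arrows. Thus
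$$\Delta_{j+1}\le\max(\Delta_j-\theta+5L,\,2L)+G_j,\qquad G_j=\mathbf 1_{\rm failure}\,(\theta+\tau(y_j,y_{j+1})).$$

Let $\nu=L^{-3}$. By Lemmas 3.3(c) and 3.1(a) and Jensen's inequality, the position $y''$ of the particle that follows resampling arrows satisfies $Ee^{2\nu(\theta+\tau(y_j,y''))}\le C$. Cauchy–Schwarz gives
$$E[e^{\nu G_j}\mid\text{past}]\le1+\pi,\qquad\pi:=Ce^{-\Lambda/8}.$$
For $\Phi_j=e^{\nu(\Delta_j-2L)^+}-1$ it follows that
$$E\Phi_{j+1}\le\pi+(1+\pi)e^{-\nu(\theta-5L)}E\Phi_j\le\pi+e^{-\nu(\theta-6L)}E\Phi_j .$$
Since $\Delta_0\le t/(1+\delta)$, for $j\ge J-1$ we obtain
$$E\Phi_j\le e^{\nu(\Delta_0-j(\theta-6L))}+CL\pi\le CL\pi .$$

Markov's inequality for $\Phi_J$ gives (b). For $\Phi_{J-1}$ it gives $P(\Delta_{J-1}>\theta)\le CL^2\pi$. If $\Delta_{J-1}\le\theta$, the last round aims at $y$ itself. This proves (a). ∎

**Corollary 4.7 (Saturation).** *Fix $\delta>0$. If $t\ge(1+\delta)\tau(x)$, then $\mathbf E_{\mathbf Q}[1-X_t(x)]\le2e^{-\Lambda/10}$.*

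*Proof.* Let $y$ be a colony as in the event $\mathcal E$. By Lemma 3.3(c), $t-u^*\ge(1+\delta/2)\tau(x,y)$. Apply (4.1) with $u=u^*$, Proposition 4.6(a), and the bound $(1-e^{2\Lambda}/\alpha)^{\alpha e^{-\Lambda}}\le\exp(-e^\Lambda)$. ∎

## 5 Ancestral lines

Let $t\ge\ell$. A *grid* is a sequence $0=u_0<\dots<u_n=t$ with $t_k=u_k-u_{k-1}\in[\ell/2,\ell]$. For $w\in\xi_t$ with ancestral line $\zeta$, put
$$x_k=\zeta_{u_k},\qquad b_k=\Big\lfloor\int_{u_{k-1}}^{u_k}(qX_u)(\zeta_u)\,du\Big\rfloor .$$
Thus $b_k$ is the growth that the line loses to competition in step $k$.

Let $Z_k$ be $s$ times the number of individuals in $\xi_{u_k}$ whose lines have the same $(x_j,b_j)_{j\le k}$. Put $g_0=0$, $g_k=\lfloor\log Z_k\rfloor$ and $h_k=g_k^+$. Since $Z_k\le\alpha$, the sequence $(x_k,h_k,t_k)$ is a plan starting in $o$. Its price is at most $t+A(w)$, where
$$A(w)=\sum_{k=1}^n(h_k-h_{k-1}-t_k+c_k+b_k)^++L-h_n .$$

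**Proposition 5.1 (Ancestral lines are almost routes).** *For every colony $x$ and every grid,*
$$\mathbf E^*\Big[\frac1N\sum_{w\in\xi_t\text{ in colony }x}e^{A(w)/4}\Big]\le L^{Cn}.$$

*Proof.* Fix values $(x_k,b_k,g_k)_{k\le n}$. The pairs $(x_k,b_k)$ determine the random variables $Z_k$. We bound the $\mathbf P$-probability that $\lfloor\log Z_k\rfloor=g_k$ for all $k$. Put
$$d_k=(g_k-g_{k-1}-t_k+c_k+b_k)^+,\qquad G=\sum_{k=1}^n(d_k+g_k^-)+L-h_n .$$
Note that $A\le G$.

Let $k\ge2$, and condition on the past up to $u_{k-1}$, with $\lfloor\log Z_{k-1}\rfloor=g_{k-1}$. By Lemma 4.1(b) and Markov's inequality, $Z_k\ge e^{g_k}$ has probability at most $Ce^{-d_k}$. By Lemma 4.1(a), $Z_k>0$ has probability at most $Ce^{-g_{k-1}^-}$. Step $k$ therefore contributes at most $Ce^{-(d_k+g_{k-1}^-)/2}$. For $k=1$ we start from a single individual, and the same two bounds give $4se^{-d_1}$.

The individuals counted by $Z_n$ make up a fraction $Z_n/\alpha\le Ce^{-(L-h_n)-g_n^-}$ of the colony. The fixed values thus contribute at most
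$$sC^ne^{-G/2}e^{A/4}\le sC^n\prod_ke^{-(d_k+g_k^-)/4}$$
to the expectation under $\mathbf P$.

Now $d_k+g_k^-\ge\max(g_k^-,\,c_k-2L)$, and $c_k\ge D(x_{k-1},x_k)/2-C\ell$. Also $g_k\le L$ and $0\le b_k\le\ell$. By (H3), the sum of the $k$-th factor over $(x_k,b_k,g_k)$ is at most $L^C$, whatever the earlier values are. It remains to divide by $\mathbf P(T_{\rm fix}<\infty)\ge s/2$. ∎

Since $n\le2t/\ell$, the bound $L^{Cn}$ is $e^{o(t)}$.

**Corollary 5.2 (No early arrival).** *Fix $\delta>0$. For $t\ge\ell$,*
$$\mathbf E^*X_t(x)\le\exp\big(-\tfrac14((1-\delta)\tau(x)-t)\big).$$

*Proof.* We may assume $t\le\tau(x)$. By Lemma 3.3(b), every $w\in\xi_t$ in colony $x$ has $A(w)\ge(1-o(1))\tau(x)-t$. Apply Proposition 5.1. ∎

**Lemma 5.3 (A fast line avoids competition).** *For every $\delta\in(0,1/2)$, the following holds for all sufficiently small $\delta'>0$. Let $t\ge L$ and $\ell\le t'\le\min(t,\tau(x)+2\delta't)$. Let $w\in\xi_{t'}$ lie in colony $x$, with ancestral line $\zeta$, and suppose that $A(w)\le\delta't$ for some grid on $[0,t']$. Then, for every interior grid point $u$:*

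*(a) $\int_0^{t'}X_{u'}(\zeta_{u'})\,du'\le2\delta t$;*

*(b) $\tau(\zeta_u)\ge u-\delta t$ and $D(o,\zeta_u)\le Ct$;*

*(c) $c_u(o,\zeta_u)+c_{t'-u}(\zeta_u,x)\le t'-L+\delta't$.*

*Proof.* Part (c) and the bound on $D$ follow from (3.1).

For the rest of (b) we may assume $\tau(\zeta_u)\le t$. Follow a nearly optimal route from $o$ to $\zeta_u$, and then the plan of $w$ from time $u$ on. Lemma 3.3(b) gives
$$\tau(x)\le\tau(\zeta_u)+t'-u+\delta't+o(t).$$
Hence $\tau(\zeta_u)\ge u-3\delta't-o(t)$.

Suppose that (a) fails. Since $qX\ge X/2$, we have $\sum_kb_k\ge\delta t-n$. Call step $k$ *cheap* if $c_k\le4t_k/\delta$. By (3.1), $\sum_kc_k\le2t$, so the other steps have total duration at most $\delta t/2$. As $b_k\le t_k$, the $b_k$ of the cheap steps sum to at least $\delta t/3$.

Put $\sigma=1/(1+4M+8/\delta)$, and shorten each cheap step by $\sigma b_k$. By Lemma 3.1(c) with $\eta=\sigma b_k/t_k$, this lowers $t_k-c_k$ by at most
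$$\sigma b_k\,(1+4M+8/\delta)=b_k .$$
The definition of $A(w)$ allows for exactly this loss. So the shortened plan has price at most $t'-\sigma\delta t/3+A(w)$. By Lemma 3.3(b),
$$\tau(x)\le\tau(x)+3\delta't-\sigma\delta t/3+o(t).$$
This is false for $\delta'<\sigma\delta/10$. ∎

## 6 Proofs of the theorems

By Lemma 4.3 we may pass between $\mathbf P^*$ and $\mathbf Q$ at the cost of an error $o(1)$.

### 6.1 Proof of Theorem 1

Part (a) follows from Corollaries 4.7 and 5.2. For $t<\ell$ we use instead $\mathbf E^*X_t(x)\le2e^\ell/\alpha$, from Lemma 4.1(b).

For (b) we work under $\mathbf Q$ and write $T=\tau_{\max}$. Let $W_t$ be the number of $b$-individuals. As in Section 4.1, $W$ is a time change, with speed in $[1-W/N,1]$, of a linear birth–death process with birth rate $1/s$ and death rate $(1+s)/s$. In that process one individual has descendants at time $u\ge1$ with probability
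$$\frac{s}{(1+s)e^u-1}\in\big[\tfrac12se^{-u},\,2se^{-u}\big].$$

*Lower bound.* By (a), whp $W_{(1-\delta)T}\ge N/2$. The wildtype then survives for a further time $(1-\delta)L$ with probability at least $1-\exp(-\alpha^\delta/4)$.

*Upper bound.* We claim that whp
$$W_t\le\delta N\quad\text{at a deterministic time }t\le(1+4\delta)T.\tag{6.1}$$
Given (6.1), the gambler's ruin formula shows that whp $W$ never exceeds $2\delta N$ afterwards. The speed of the time change is then at least $1-2\delta$. Whp $W$ dies out within a further time $(1+\delta)L/(1-2\delta)$, and (b) follows.

To prove (6.1), note that $|V|\le(CT)^M$ by Lemma 3.3(c). If $T\le L^{20}$, sum Corollary 4.7 over all colonies.

Now let $T>L^{20}$, and put $a=T^{1/4}$ and $J=\lfloor T^{1/10}\rfloor$. By Lemma 3.3(c), some colony has graph distance at least $T/(CL^2)$ from $o$. On a shortest path to it, choose $y_1,\dots,y_J$ at mutual distances at least $T^{1/2}$, all within distance $2T^{3/5}$ of $o$. Then $\tau(y_j)=o(T)$. By Corollary 4.7, whp at least half of the $y_j$ satisfy $X_{\delta T}(y_j)\ge1/2$. Call this event $\mathcal E'$.

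Run the ASG from any site for time $(1+2\delta)T$. By Proposition 4.6(b), except with probability $Je^{-a/(2L^3)}$, there is for each $j$ a particle within travel time $a$ of $y_j$. Continue for a further time $2a$.

Let $\mathcal G_j$ be the event that the ASG of the $j$-th particle stays in the $D$-ball of radius $Ca$ around $y_j$ and ends with at least $\alpha e^{-\Lambda}$ particles in $y_j$. For large $C$ it has probability at least $1/2$, by (4.3) and Proposition 4.6(a). It depends only on the arrows into that ball. The balls are disjoint, so the events $\mathcal G_j$ are independent.

Put $t=(1+3\delta)T+2a$. By (4.1) with $u=\delta T$,
$$\mathbf E_{\mathbf Q}[W_t/N;\,\mathcal E']\le|V|\big(Je^{-a/(2L^3)}+(3/4)^{J/2}\big)\to0 .$$
This proves (6.1). ∎

*Proof of Corollary 2.4.* Following an optimal path in steps of duration $1$ gives a plan of price at most $(1+\Delta(x)+o(1))L$. Lemma 3.3(b) gives the upper bound on $\tau(x)$.

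Conversely, a route of duration $T=O(L)$ satisfies $T\ge L+c_T(o,x)$, by (3.1). By loop erasure, $p_T(o,x)$ is at most the sum of $\prod_e(m(e)T)$ over self-avoiding paths from $o$ to $x$. Hence $c_T(o,x)\ge(\Delta(x)-o(1))L$. ∎

### 6.2 Proof of Theorem 2

Fix a small $\delta>0$. Take $\delta'\le\delta$ as in Lemma 5.3, and so small that $t':=\tau(x)+\delta't\le t$.

Given the resampling and selective arrows, the neutral line can be generated as follows. At the points of an independent Poisson process of rate $r$, it jumps to a uniform site of its current colony. Between these *recombination times* it follows ancestral lines.

Since $rt$ is bounded, outside an event of probability $O(\delta)$ there are at most $1/\delta$ recombination times, at distance at least $3\delta t$ from each other and from $0$ and $t'$. We condition on such times, unless stated otherwise.

*Step 1: behind the front.* Work under $\mathbf Q$. Consider the path from time $t$ down to $t'$ that follows *every* resampling and selective arrow and makes the recombination jumps. Its colony performs the migration walk. Its position at time $u$ is uniform within the colony and independent of the history up to $u$.

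By Lemma 3.1(d), at any given $u\in[t',t]$ the path is whp in a colony $y$ with $D(x,y)\le t^{2/3}$. For such $y$, Lemma 3.3(c) gives $|\tau(y)-\tau(x)|=o(t)$, so that $u\ge(1+\delta'/2)\tau(y)$. By Corollary 4.7, whp $X_u(y)=1-o(1)$ and the site of the path carries $B$.

Apply this at $t'$ and at the recombination times in $(t',t]$. Read forwards in time, each stretch of the path then starts from a $B$-individual. So all arrows along it cause replacements. Hence whp the path is the neutral line on $[t',t]$.

*Step 2: ahead of the front.* Let $w$ be the individual reached at time $t'$, let $x'$ be its colony, and let $\zeta$ be its ancestral line. The site of $w$ is independent of the history up to $t'$. By Proposition 5.1, whp $A(w)\le\delta't$ for any given grid. Also whp $t'\le\tau(x')+2\delta't$. So Lemma 5.3 applies, at any given time $u\in[\ell,t'-\ell]$.

For $r=0$, Step 1 and Lemma 5.3(a) bound the expression in Theorem 2(a) by $3\delta+o(1)$. This proves (a).

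Return to $\mathbf P^*$. If there is no recombination time in $[0,t']$, the neutral line follows $\zeta$ to the founder. Averaged over the recombination times, this case has probability $e^{-rt'}=e^{-r\tau(x)}+O(\delta)$.

Otherwise, let $S$ be the largest recombination time in $[0,t']$. It is independent of $(X,\zeta)$ and has density at most $r$. Averaged over $S$, the donor at time $S$ carries $B$ with probability at most
$$r\,\mathbf E^*\int_0^{t'}X_u(\zeta_u)\,du=O(\delta)+o(1).$$

*Step 3: after the escape.* Suppose that this donor carries $b$. Let $\Gamma=\{y:D(o,y)\le Ct\}$ for a large $C$, so that $|\Gamma|\le(Ct+1)^M$. Call an individual in colony $y$ at a recombination time $u\le S$ *bad* in either of two cases:

* it carries $B$, and $\tau(y)\ge u+\delta t$;
* it carries $b$, and at the next earlier recombination time (or at time $0$, if there is none) its ancestral line is at $D$-distance more than $t^{2/3}$ from $y$.

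By Corollary 5.2 and Lemmas 4.2 and 3.1(d), the expected fraction of bad individuals in any colony is $O(t^{-k})$ for every $k$. Donors are uniform in their colony. Summing over $\Gamma$, we see that whp no donor in $\Gamma$ is bad.

By Lemma 5.3(b), whp $\tau(\zeta_S)\ge S-\delta t$, and $\Gamma$ contains the $D$-ball of radius $t$ around $\zeta_S$. We now go through the earlier recombination times $u$ one by one. At time $u$ the line is in a colony $y$ with $D(y,\zeta_S)\le t^{2/3}/\delta$. Hence
$$\tau(y)\ge S-\delta t-o(t)\ge u+\delta t,$$
so the donor at time $u$ also carries $b$.

The neutral line therefore ends in a $b$-individual, and not in the founder. Letting $\delta\to0$ proves (b). ∎

Adding a given time $u\in[0,S)$ to the definition of "bad" shows, in the same way, that whp the neutral line at time $u$ is within $D$-distance $o(t)$ of $\zeta_S$. We use this below.

### 6.3 Proof of Theorem 3

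*The travel time.* We use the local form of Cramér's theorem for the walk on $\mathbb Z^d$. Its probability of displacement $y$ in time $u$ is at most $e^{-uI(y/u)}$. It equals $e^{-uI(y/u)+o(u)}$ as $u\to\infty$, uniformly for $|y|=O(u)$. On the torus this gives, for $u$ of order $R$,
$$c_u(y,y')=u\min I(\tilde y/u)+o(R),\tag{6.2}$$
where the minimum is over the lifts $\tilde y\in\mathbb Z^d$ of $y'-y$. The function $I$ is strictly convex. It is a sum over coordinates of even functions that increase strictly on $[0,\infty)$. So for $z\in(-\frac12,\frac12)^d$, the point $z$ is the unique minimizer of $I(\cdot/\theta)$ on $z+\mathbb Z^d$.

Let $x/R\to z$ and write $\Theta=\Theta(z)$. Follow the segment from $0$ to $x$ at constant speed for time $\Theta R$, in steps of duration $\sim\ell$, and let the heights grow linearly from $0$ to $L$. Since $1-I(z/\Theta)=\lambda/\Theta$, each deficit is $o(\ell)$. Lemma 3.3(b) gives $\tau(x)\le(\Theta+o(1))R$.

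Conversely, a route of duration $T$ satisfies $T-c_T(0,x)\ge L$, and $T\ge R/C$ by (3.1). With (6.2), this gives $T\ge(\Theta-o(1))R$.

*Ancestral lines are straight.* Let $\zeta$ be the line of Step 2 in Section 6.2, and let $u/R\to a\in(0,\Theta)$. Divide the inequality of Lemma 5.3(c) by $R$ and use (6.2). Let $\alpha\to\infty$ and then $\delta'\to0$. Any limit point of $\zeta_u/R$ has a lift $y$ such that, for some lift $\tilde z$ of $z$,
$$\Theta I\Big(\frac{\tilde z}\Theta\Big)\le aI\Big(\frac ya\Big)+(\Theta-a)I\Big(\frac{\tilde z-y}{\Theta-a}\Big)\le\Theta-\lambda=\Theta I\Big(\frac z\Theta\Big).$$
The first inequality is convexity. It follows that $\tilde z=z$, and strict convexity gives $y=az/\Theta$. By compactness, this holds uniformly for $a$ in compact subsets of $(0,\Theta)$.

*The sample.* First drive the $n$ neutral lines by independent recombination times and donors. Apply Section 6.2 to each line, with $t_i'=\tau(x_i)+\delta't$. Let $S_i$ be the last recombination time of line $i$ before $t_i'$, with $S_i=0$ if there is none.

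Outside an event of probability $O(\delta)$, no recombination time of any line lies within $\delta R$ of $0$ or of any $\tau(x_i)$. Steps 1–3 and the straightness just proved then locate the lines. At each of these recombination times $u$, and at $u=0$, line $i$ is at
$$\frac{(u\vee S_i)\wedge\tau(x_i)}{\tau(x_i)}\,x_i ,\tag{6.3}$$
up to an error which is an arbitrarily small multiple of $R$ when $\delta'$ is small. This holds outside an event of probability $O(\delta)+o(1)$. Moreover, line $i$ hitchhikes exactly when $S_i=0$.

The $z_i$ lie on distinct half-lines. So at each recombination time the points (6.3) are separated by at least $c(\delta)R$, for some $c(\delta)>0$. In particular, a line that recombines is alone on its site.

The true neutral lines share their recombination arrows only while they occupy the same site. They can therefore be coupled to agree with the independently driven lines on this event. The same separation shows that the lines with $S_i>0$ end in distinct individuals.

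Finally, the variables $(t_i'-S_i)/R$ are independent and exponential with rate $rR\to\rho$, truncated at $t_i'/R$. Let $\alpha\to\infty$, then $\delta'\to0$, then $\delta\to0$. Formula (6.3) at $u=0$ gives the stated limit. ∎
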